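\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{madef}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\un}{\hat{1}}
\newcommand{\zero}{\hat{0}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\FY}{\mathrm{FY}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Fact}{\operatorname{Fact}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\old}{\mathrm{old}}

\title{Modular gaps of built lattices and Gröbner bases\\ of generalized Chow rings}
\author{Claude}
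\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a Gröbner basis for the generalized Chow ring of an arbitrary built lattice, with elements of degree at most $\max(m,g+1)$. Here $m$ is the size of the largest minimal non-nested set, and $g$ is the largest rank gap in a chain of modular flats. In the wonderful presentation this bound is optimal for every pair $(m,g)$, whatever the monomial order. For a supersolvable lattice with any building set, it follows that the Chow ring has a quadratic Gröbner basis if and only if it is quadratic, if and only if the nested set complex is flag.
\end{abstract}

\tableofcontents

\section{Introduction}

A built lattice is a geometric lattice $\L$ together with a building set $\G$. Feichtner and Yuzvinsky \cite{FY} attached to it a graded ring $\FY(\L,\G)$, which for a complex hyperplane arrangement is the cohomology ring of a wonderful model of De Concini and Procesi \cite{DCP}. They also found a Gröbner basis for this ring, but the degree of that basis grows with the rank of $\L$.

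Gröbner bases of small degree are much harder to find. The interest in them comes from the Koszul property, which follows from the existence of a quadratic one. Dotsenko \cite{Dot} gave a quadratic Gröbner basis for the cohomology of $\overline{\mathcal M}_{0,n}$, and suggested that quadratic Feichtner--Yuzvinsky rings might always be Koszul. Mastroeni and McCullough \cite{MM} proved Koszulness for maximal building sets by another method. The closest result to ours is the following.

\begin{theo}[Coron \cite{Cor}]\label{theocoron}
Suppose that $\L$ has a maximal chain of modular flats $M_i$ such that $M_i\wedge G\in\G\cup\{\zero\}$ for all $i$ and all $G\in\G\cup\{\un\}$. Then $\FY(\L,\G)$ has a quadratic Gröbner basis.
\end{theo}

Built lattices as in Theorem \ref{theocoron} are called supersolvable. The hypothesis has two parts: the lattice is supersolvable in the sense of Stanley \cite{Sta}, and the building set is compatible with the modular chain. It forces the nested set complex to be flag. Flagness alone is not enough, since Coron, Ferroni and Li \cite[Example 9.4]{CFL} found by computer a flag building set on the lattice of the $6$-cycle whose ring is not Koszul.

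In this article we remove both parts of the hypothesis, and replace them by two numbers.

\begin{madef}
We write $m(\G)$ for the largest cardinality of a minimal non-nested subset of $\G$, with $m(\G)=2$ if there is none. The \emph{modular gap} $g(\L)$ is the least integer $g$ for which there is a chain of modular flats $\zero=M_0<\dots<M_s=\un$ with $\rk M_i-\rk M_{i-1}\leq g$ for all $i$.
\end{madef}

Thus $m(\G)=2$ means that the nested set complex is flag, and $g(\L)=1$ means that $\L$ is supersolvable. As in \cite{Cor}, we work in the wonderful presentation of $\FY(\L,\G)$, recalled in Subsection \ref{subsecFY}. Its generators have weight $1$.

\begin{theo}\label{theomain}
For every built lattice $(\L,\G)$, the wonderful presentation of $\FY(\L,\G)$ has a monic lexicographic Gröbner basis over $\Z$ whose elements have weight at most
\[
\max\big(m(\G),\,g(\L)+1\big).
\]
\end{theo}

Theorem \ref{theocoron} falls under the case $m=2$, $g=1$. When $m(\G)>g(\L)+1$ we show that the ring has a minimal relation of weight $m(\G)$, so that no change of coordinates can improve the bound. This settles the problem for all building sets of supersolvable lattices.

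\begin{theo}\label{theosuper}
Let $\L$ be supersolvable and let $\G$ be any building set of $\L$. Then $\FY(\L,\G)$ has a Gröbner basis of weight at most $m(\G)$, and if $m(\G)\geq 3$ it has a minimal relation of weight $m(\G)$. In particular, over any field the following are equivalent.
\begin{enumerate}
\item The nested set complex of $(\L,\G)$ is flag.
\item The wonderful presentation of $\FY(\L,\G)$ has a quadratic Gröbner basis.
\item The algebra $\FY(\L,\G)$ is Koszul.
\item The algebra $\FY(\L,\G)$ is quadratic.
\end{enumerate}
\end{theo}

The term $g(\L)+1$ cannot be lowered either.

\begin{theo}\label{theosharp}
For all $m\geq2$ and $g\geq 1$ there is a built lattice with $m(\G)=m$ and $g(\L)=g$ such that, over every field and for every monomial order, each Gröbner basis of the wonderful presentation has an element of weight at least $\max(m,g+1)$.
\end{theo}

Our proof of Theorem \ref{theomain} uses several earlier ideas. From \cite{Dot,Cor} we take the strategy of splitting a monomial at its largest variable and comparing with a known basis. The order on the connected flats is modelled on Keel's construction of $\overline{\mathcal M}_{0,n}$ \cite{Keel}. The other flats are added one at a time by a variant of a lemma of Volodin \cite{Vol}, which was extended to flag built matroids in \cite{CFL}. Following all the strata through such a sequence of blowups is the method of Aisbett \cite{Ais} for $\gamma$-vectors of flag nestohedra. The main new step is a description of the normal monomials of all strata by conditions that each involve a bounded number of flats.

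Section \ref{secpreli} collects the combinatorial and algebraic background. Theorems \ref{theomain} and \ref{theosuper} are proved in Section \ref{secmain}, and Theorem \ref{theosharp} in Section \ref{secsharp}. Section \ref{secapp} treats nestohedra and some lattices which are not supersolvable. Section \ref{secfurther} states what remains open.

\section{Preliminaries}\label{secpreli}

\subsection{Geometric lattices and modular flats}

All lattices are finite and geometric. Their elements are called flats and are identified with sets of atoms. Two flats \emph{meet} if their infimum is not $\zero$. A family of flats is \emph{skew} if the rank of its join is the sum of its ranks.

We write $Y=Y_1\oplus\dots\oplus Y_k$ when the join map $\prod_j[\zero,Y_j]\to[\zero,Y]$ is an isomorphism. In that case $X=\bigoplus_j(X\wedge Y_j)$ for every $X\leq Y$. A nonzero flat is \emph{connected} if it has no nontrivial decomposition of this kind, or equivalently if any two of its atoms lie in a circuit contained in it. Every flat is the direct sum of its connected \emph{components}.

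A flat $M$ is \emph{modular} if $\rk(M\vee X)+\rk(M\wedge X)=\rk M+\rk X$ for all $X$. For $W\leq M$ and any $X$ we then have $(W\vee X)\wedge M=W\vee(X\wedge M)$, and therefore
\begin{equation}\label{eqmod}
\rk(W\vee X)-\rk X=\rk\big(W\vee(X\wedge M)\big)-\rk(X\wedge M).
\end{equation}
For every $Y$ the flat $M\wedge Y$ is modular in $[\zero,Y]$. Intersecting a modular chain with $Y$ does not increase its rank gaps, so $g([\zero,Y])\leq g(\L)$.

The next lemma is classical in the theory of modular flats (see \cite{Bry}, and \cite{Cor} for coatoms).

\begin{lemma}\label{lemmaconn}
If $F$ is connected and $M$ is modular, then $F\wedge M$ is connected or $\zero$.
\end{lemma}

\begin{proof}
We may assume $F=\un$. Suppose that $M=N_1\oplus N_2$ nontrivially, and take a circuit $C$ meeting both summands. Let $X$ be the flat spanned by $C\setminus M$ and $W_j$ the flat spanned by $C\cap N_j$. Put $r(W)=\rk(W\vee X)-\rk X$. By \eqref{eqmod}, $r(W_1\vee W_2)=r(W_1)+r(W_2)$. But $C$ is a circuit, so $r(W_j)=|C\cap N_j|$ while $r(W_1\vee W_2)=|C\cap M|-1$. This is a contradiction.
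\end{proof}

\subsection{Building sets and nested sets}

For $\G\subseteq\L\setminus\{\zero\}$ and $X\in\L$, let $\Fact_\G(X)$ be the set of maximal elements of $\G$ below $X$, the \emph{factors} of $X$. The set $\G$ is a \emph{building set} if every flat is the direct sum of its factors. The connected flats form the smallest building set $\G_{\min}$, and all the nonzero flats form the largest one, $\G_{\max}$. A subset of $\G$ is \emph{nested} if it contains no antichain with at least two elements whose join lies in $\G$. For a chain of flats $\kappa$, put $\Fact_\G(\kappa)=\bigcup_{X\in\kappa}\Fact_\G(X)$. We use two known facts.

\begin{itemize}
\item[(B1)] $\G$ is a building set if and only if it contains $\G_{\min}$, and contains $F\vee F'$ whenever $F,F'\in\G$ meet \cite[Proposition 2.11]{BD}.
\item[(B2)] A subset of $\G$ is nested if and only if it is contained in $\Fact_\G(\kappa)$ for some chain $\kappa$. A nested antichain is the set of factors of its join \cite[Proposition 2.8]{FK}.
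\end{itemize}

Let $\H\subseteq\G$ be a building set of a lower interval $[\zero,N]$. For $F\in\G$ put $\pi(F)=\Fact_\H(F\wedge N)$, and for $\tau\subseteq\G$ put $\pi(\tau)=\bigcup_{F\in\tau}\pi(F)$. Each element of $\H$ below a flat $X$ lies below exactly one $\G$-factor of $X$. Hence
\begin{equation}\label{eqpi}
\Fact_\H(X\wedge N)=\pi(\Fact_\G(X)),
\end{equation}
and by (B2) the map $\pi$ sends nested sets to nested sets.

\begin{lemma}\label{lemmagmin}
We have $m(\G_{\min})\leq g(\L)+1$.
\end{lemma}

\begin{proof}
We argue by induction on the rank. Put $g=g(\L)$, and suppose that $\{F_1,\dots,F_m\}$ is a minimal non-nested set with $m\geq g+2$. It is an antichain with connected join, and by induction this join is $\un$. By (B2), the join of any proper subfamily is a direct sum.

Let $N<\un$ be modular of corank at most $g$. Choose a set $I$ of at most $g$ indices such that $W=\bigvee_{i\in I}F_i$ satisfies $W\vee N=\un$. At least two indices lie outside $I$. For $j\notin I$, modularity gives
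\[
\rk(F_j\wedge N)=\rk\big((W\oplus F_j)\wedge N\big)-\rk(W\wedge N)=\rk(W\oplus F_j)-\rk W=\rk F_j,
\]
so $F_j\leq N$. It follows that
\[
N=\Big(W\vee\bigvee_{j\notin I}F_j\Big)\wedge N=(W\wedge N)\vee\bigvee_{j\notin I}F_j=\bigvee_{i=1}^m(F_i\wedge N).
\]
By Lemma \ref{lemmaconn}, $N$ and the nonzero flats $F_i\wedge N$ are connected. The latter are pairwise disjoint, and there are at least two of them, so they are not nested. By induction, some $k$ of them have a connected join, where $2\leq k\leq g+1<m$. This is impossible, because they lie in different summands of the join of a proper subfamily.
\end{proof}

For flag building sets, the following lemma is the one from \cite{Vol,CFL} mentioned in the introduction.

\begin{lemma}\label{lemmavol}
Let $\H\subsetneq\G$ be building sets of $\L$. There is $G\in\G\setminus\H$, with at most $m(\G)$ factors in $\H$, such that $\H^+=\H\cup\{G\}$ is a building set. Moreover $m(\H^+)\leq\max(m(\H),m(\G))$.
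\end{lemma}

\begin{proof}
The $\H$-factors of a minimal element of $\G\setminus\H$ form a minimal non-nested subset of $\G$. So some elements of $\G\setminus\H$ have at most $m(\G)$ factors in $\H$. Let $G$ be maximal among them, with factors $Z_1,\dots,Z_c$.

Suppose that $F\in\H$ meets $G$. Then $F$ meets some $Z_j$, and by (B1) we have $F\vee Z_j\in\H$ and $F\vee G\in\G$. Thus $F\vee G$ is a join of $c$ elements of $\H$, and has at most $c$ factors in $\H$. By maximality it belongs to $\H$ or equals $G$. So $\H^+$ is a building set, by (B1).

Let $\A$ be a minimal non-nested subset of $\H^+$. If $\bigvee\A=G$, the elements of $\A$ below $Z_j$ have join $Z_j$. By minimality there is exactly one for each $j$, so $|\A|=c$. Otherwise $\bigvee\A\in\H$, and $\pi(\A)$ is not nested in $\H$. It then has a non-nested subset of size at most $m(\H)$, which is contained in $\pi(\A')$ for some $\A'\subseteq\A$ with $|\A'|\leq m(\H)$. The set $\A'$ is not nested, so $\A=\A'$.
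\end{proof}

\subsection{The Feichtner--Yuzvinsky rings}\label{subsecFY}

The \emph{wonderful presentation} \cite[Theorem 2.9]{PP}, in the form used in \cite{Cor}, describes $\FY(\L,\G)$ as a quotient of $\Z[t_G:G\in\G]$. Writing $h_G$ for the class of $t_G$, the relations are $h_H=0$ for every atom $H$, and
\begin{equation}\label{eqrel}
\prod_{F\in\A}(h_G-h_F)=0
\end{equation}
for every antichain $\A\subseteq\G$ whose join $G$ belongs to $\G$. Relation \eqref{eqrel} then holds for any family $\A$ in $\G$ with join $G$, as one sees by passing to its maximal elements. We use the same notation after tensoring with a field $\kk$.

\begin{theo}[Feichtner--Yuzvinsky \cite{FY}]\label{theoFY}
The group $\FY(\L,\G)$ is free. It has a basis indexed by the nested sets $\sigma$ together with integers $(a_G)_{G\in\sigma}$ such that $1\leq a_G<\rk G-\rk\bigvee\sigma_{<G}$.
\end{theo}

Put $\CH(\L)=\FY(\L,\G_{\max})$. The presentation gives ring maps $\FY(\L,\G)\to\CH(\L)$ and $\CH([\zero,X])\to\CH(\L)$, both sending $h_F$ to $h_F$. It also gives, for each flat $X$, a restriction map
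\begin{equation}\label{eqres}
\CH(\L)\to\CH([\zero,X])\otimes\CH([X,\un]),\qquad
h_F\mapsto\begin{cases}h_F\otimes1&\text{if }F\leq X,\\ 1\otimes h_{X\vee F}&\text{otherwise.}\end{cases}
\end{equation}

\begin{theo}[{\cite[Theorem 6.19]{AHK}, \cite[Theorem 5.2.4]{BES}}]\label{theoDHR}
Let $\L$ have rank $r\geq1$. The ring $\CH(\L)$ vanishes in weights above $r-1$, and satisfies Poincaré duality over $\Z$ for the degree map normalized by $\deg(h_{\un}^{r-1})=1$. The degree of $h_{F_1}\cdots h_{F_{r-1}}$ is $1$ if
\begin{equation}\label{eqDHR}
\rk\bigvee_{i\in I}F_i\geq|I|+1\quad\text{for all nonempty }I\subseteq\{1,\dots,r-1\},
\end{equation}
and it is $0$ otherwise.
\end{theo}

Given a monomial order and a graded map from a polynomial ring to a $\kk$-algebra, a monomial is \emph{normal} if it is not the leading monomial of an element of the kernel. A monomial which is normal for a composite map is normal for the first map. For a tensor product of two maps, the normal monomials are the products of normal monomials.

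\section{The main results}\label{secmain}

Fix a built lattice $(\L,\G)$, and put $g=g(\L)$ and $d=\max(m(\G),g+1)$. We first order the generators and describe the normal monomials recursively. We then show that a monomial is normal as soon as its divisors of weight at most $d$ are normal.

\subsection{The order on generators}\label{subsecorder}

Choose a modular chain $\zero=M_0<\dots<M_s=\un$ with gaps at most $g$, and put $\G_i=\G_{\min}\cap[\zero,M_i]$ for $0\leq i\leq s$. Use Lemma \ref{lemmavol} repeatedly to continue this to
\[
\emptyset=\G_0\subset\dots\subset\G_s=\G_{\min}\subset\G_{s+1}\subset\dots\subset\G_n=\G,
\]
adding one flat at each step after $\G_s$. Set $M_i=\un$ for $i>s$. Each $\G_i$ is a building set of $[\zero,M_i]$, and $m(\G_i)\leq d$ by Lemmas \ref{lemmagmin} and \ref{lemmavol}. For $i>s$, the flat added at step $i$ has at most $d$ factors in $\G_{i-1}$.

Define a total order $\vartriangleleft$ on $\G$ by listing $\G_1$, then $\G_2\setminus\G_1$, and so on. Within each $\G_i\setminus\G_{i-1}$, list the flats by decreasing rank. We use the lexicographic monomial order in which later flats give larger variables.

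\begin{madef}
Let $\F=(F_1,\dots,F_k)$ be a sequence of nonzero flats, possibly with repetitions. It is \emph{separated} if, for every $l\leq k$ and every flat $Y$, no component of $Y$ meets two distinct maximal elements of $\{F_i: i\leq l,\ F_i\leq Y\}$. For $X\leq U$, we denote by $\F_{[X,U]}$ the sequence of flats $X\vee F_i$ of the lattice $[X,U]$, where $i$ runs over the indices with $F_i\leq U$ and $F_i\nleq X$. Each term keeps its index.
\end{madef}

In a separated sequence these maximal elements are skew, because they lie in disjoint unions of components of $Y$.

\begin{lemma}\label{lemmasep}
If $\F$ is separated, then so is $\F_{[X,U]}$. The sequence $(\G,\vartriangleleft)$ is separated.
\end{lemma}

\begin{proof}
Let $Y\in[X,U]$ have components $C_p$ in $\L$. Let $Z_j$ be the maximal terms below $Y$ in an initial segment of $\F$. The maximal terms below $Y$ in the corresponding segment of $\F_{[X,U]}$ are among the $X\vee Z_j$. We have $[X,Y]\simeq\prod_p[X\wedge C_p,C_p]$, and each component of $Y$ in $[X,U]$ lies in one factor of this product. The flat $X\vee Z_j$ is nontrivial in the $p$-th factor only if $Z_j$ meets $C_p$, which happens for at most one $j$. This proves the first claim.

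Now let $S$ be an initial segment of $(\G,\vartriangleleft)$. If $S\supseteq\G_{\min}$, then $S$ is a building set, and the factors of any flat $Y$ are disjoint unions of its components.

Otherwise $\G_{i-1}\subseteq S\subseteq\G_i$ for some $i\leq s$. The elements of $S$ are connected, so it is enough to show that those below a connected flat $C$, if there are any, have a greatest element. We use Lemma \ref{lemmaconn}. If one of them is not in $\G_{i-1}$, then $C\wedge M_i$ belongs to $\G_i$ and comes no later than that element. So it belongs to $S$ and is the greatest one. If all of them are in $\G_{i-1}$, the greatest one is $C\wedge M_{i-1}$.
\end{proof}

\subsection{The normal monomials}

To each sequence $\F=(F_1,\dots,F_k)$ we attach a set $\B(\F)$ of monomials in $t_1,\dots,t_k$. For the empty sequence it is $\{1\}$. Otherwise put $G=F_k$ and $\F'=(F_1,\dots,F_{k-1})$, and let
\begin{equation}\label{eqdelta}
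\delta=\rk G-1-\sum_Z(\rk Z-1),
\end{equation}
where $Z$ runs over the maximal elements of $\{F_i:i<k,\ F_i\leq G\}$. Define
\begin{equation}\label{eqB}
\B(\F)=\B(\F')\ \sqcup\ \big\{t_k^a\,\nu\,\omega\ :\ 1\leq a\leq\delta,\ \nu\in\B(\F'_{[\zero,G]}),\ \omega\in\B(\F'_{[G,\un]})\big\}.
\end{equation}
Note that $\delta=0$ if $G$ is a term of $\F'$, and that $\delta\geq0$ if $\F$ is separated. The set $\B(\F)$ depends only on the rank function $I\mapsto\rk\bigvee_{i\in I}F_i$.

\begin{prop}\label{propnormal}
If $\F$ is separated, every monomial of $\B(\F)$ is normal for the map $\kk[t_1,\dots,t_k]\to\CH(\L)$, $t_i\mapsto h_{F_i}$, and the lexicographic order with $t_1<\dots<t_k$.
\end{prop}

\begin{proof}
We argue by induction on $k$. A polynomial whose leading monomial does not involve $t_k$ does not involve $t_k$ at all. So the monomials of $\B(\F')$ are normal. Consider $t_k^a\nu\omega$ as in \eqref{eqB}. By induction, $\nu$ is normal for $\CH([\zero,G])$ and $\omega$ is normal for $\CH([G,\un])$. In view of the map \eqref{eqres} for $X=G$, it remains to show that $t_k^a\nu$ is normal for $\CH([\zero,G])$.

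The flats $Z$ of \eqref{eqdelta} are skew. The ring $R=\bigotimes_Z\CH([\zero,Z])$ satisfies Poincaré duality with top weight $D=\rk G-1-\delta$, and multiplication gives a map $\iota:R\to\CH([\zero,G])$. We claim that
\begin{equation}\label{eqpush}
\deg\big(h_G^{\delta}\,\iota(r)\big)=\deg_R(r)\qquad\text{for $r\in R$ of weight }D.
\end{equation}
It is enough to take for $r$ a monomial of weight $\rk Z-1$ in each factor. Condition \eqref{eqDHR} is automatic for subfamilies containing $G$. By skewness, it holds for all the other subfamilies if and only if it holds in each factor. This proves \eqref{eqpush}.

Suppose that a homogeneous polynomial $\sum_{j\leq a}t_k^jp_j$, with leading monomial $t_k^a\nu$, vanishes in $\CH([\zero,G])$. Here the $p_j$ are polynomials in the variables of $\F'_{[\zero,G]}$, so they define elements $r_j\in R$. The leading monomial of $p_a$ is $\nu$, hence $r_a\neq0$. Choose a homogeneous $q\in R$ with $\deg_R(qr_a)\neq0$. For $j<a$, the product $qr_j$ has weight larger than $D$ and vanishes. Multiplying the relation by $h_G^{\delta-a}\iota(q)$ gives $h_G^\delta\,\iota(qr_a)=0$, which contradicts \eqref{eqpush}.
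\end{proof}

For a monomial $\mu$, we write $\bigvee\mu$ for the join of the flats whose variables divide $\mu$.

\begin{lemma}\label{lemmacount}
Let $\F$ be a sequence of nonzero flats.
\begin{enumerate}
\item The monomials $\mu\in\B(\F)$ with $\bigvee\mu\leq Y$ form the set $\B(\F_{[\zero,Y]})$.
\item If $Z_1,\dots,Z_c$ are skew and each term of $\F$ lies below one of them, then $\B(\F)=\prod_j\B(\F_{[\zero,Z_j]})$.
\item If $\F$ is separated and $Y$ is one of its terms, the mean value of $\rk\bigvee\mu$ on $\B(\F_{[\zero,Y]})$ is $\rk Y-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three statements are proved by induction on the length, with the notation of \eqref{eqB}. The first is immediate. In the second, the rank function of $\F$ is a direct sum. The number $\delta$ depends only on the summand containing $G$, and contracting $G$ leaves the other summands unchanged.

For the third we may assume $Y=\un$. We must show that the quantities $\rk Y-1-\rk\bigvee\mu$ add up to zero.

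Suppose first that $Y$ is a term of $\F'$. Then $\B(\F')$ contributes zero. If $G=Y$ there is no other monomial. If $G<Y$, then for fixed $a$ and $\nu$ the sum over $\omega$ vanishes, by induction applied to $\F'_{[G,\un]}$.

Otherwise $G=Y$, and $\B(\F)$ consists of the monomials $t_k^a\nu$ with $0\leq a\leq\delta$ and $\nu\in\B(\F')$. By the second statement and induction, the mean of $\rk\bigvee\nu$ is $\sum_Z(\rk Z-1)=\rk Y-1-\delta$. So $a=0$ contributes $\delta\,|\B(\F')|$, and each of the $\delta$ other values of $a$ contributes $-|\B(\F')|$.
\end{proof}

\begin{prop}\label{propbasis}
Over every field, $\B=\B(\G,\vartriangleleft)$ is the set of normal monomials of $\FY(\L,\G)$.
\end{prop}

\begin{proof}
The monomials of $\B$ are normal by Lemma \ref{lemmasep} and Proposition \ref{propnormal}. It remains to compare $|\B|$ with the rank of $\FY(\L,\G)$.

Let $b(X)$ be the number of $\mu\in\B$ with $\bigvee\mu=X$. By Lemma \ref{lemmacount},
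\[
b(X)=\prod_{Z\in\Fact_\G(X)}b(Z)\quad(X\notin\G),\qquad
b(X)=\sum_{Y<X}b(Y)\,(\rk X-\rk Y-1)\quad(X\in\G).
\]
These formulas determine $b$. They are also satisfied by the number of basis elements $(\sigma,(a_G))$ of Theorem \ref{theoFY} with $\bigvee\sigma=X$. Indeed, a nested set with join $X$ is a union of nested sets whose joins are the factors of $X$. If $X\in\G$, it consists of $X$ and an arbitrary nested set with join $Y<X$, and there are $\rk X-\rk Y-1$ choices for $a_X$.
\end{proof}

\subsection{A local description of the normal monomials}

Let $\kappa$ be a chain in $[\zero,M_i]$ containing $\zero$ and $M_i$. Put
\[
\B_i(\kappa)=\prod\B\big((\G_i,\vartriangleleft)_{[X,U]}\big),
\]
where the product runs over the pairs $X<U$ of consecutive elements of $\kappa$. In particular $\B=\B_n(\{\zero,\un\})$.

Let $t_F$ be the largest variable of a monomial $\mu\neq1$, let $a$ be its exponent, and let $X$ be the largest element of $\kappa$ with $F\nleq X$. Formula \eqref{eqB} says that
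\begin{equation}\label{eqrec}
\mu\in\B_i(\kappa)\iff a\leq\delta_X(F)\ \text{ and }\ \mu/t_F^a\in\B_i(\kappa\cup\{X\vee F\}).
\end{equation}
Here $\delta_X(F)$ is the number \eqref{eqdelta}, computed in $[X,X\vee F]$ from the flats $X\vee E$ such that $E\vartriangleleft F$, $E\leq X\vee F$ and $E\nleq X$.

Fix $i\geq1$. We call the elements of $\G_{i-1}$ \emph{old} and those of $\G_i\setminus\G_{i-1}$ \emph{new}, and we write $\pi$ for the map of \eqref{eqpi} attached to $\G_{i-1}\subseteq\G_i$. Let $F$ be new, and let $\tau\subseteq\G_i$ be such that $\tau\cup\{F\}$ is nested. Put $X_F=\bigvee\tau_{<F}$ and
\[
\varepsilon_\tau(F)=\begin{cases}
|\pi(F)\setminus\tau|-1&\text{if }i>s,\\
\rk F-\rk(Z\vee X_F)-[Z\leq X_F],\ \text{ where }Z=F\wedge M_{i-1},&\text{if }i\leq s.
\end{cases}
\]
The bracket is $1$ if the condition holds and $0$ otherwise. The number $\varepsilon_\tau(F)$ depends only on $F$ and $\tau_{<F}$, and it can only decrease when $\tau$ grows. It is nonnegative, since nestedness gives $X_F<F$.

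\begin{lemma}\label{lemmalocal}
Let $F$ be new, let $X$ be the largest element of $\kappa$ with $F\nleq X$, and put $\sigma=\Fact_{\G_i}(\kappa)$. If $\sigma\cup\{F\}$ is not nested, then $\delta_X(F)=0$. If it is nested, then
\[
\delta_X(F)=\varepsilon_\sigma(F)\qquad\text{and}\qquad\Fact_{\G_i}(\kappa\cup\{X\vee F\})=\sigma\cup\{F\}.
\]
\end{lemma}

\begin{proof}
Let $Y=X\vee F$, and let $\widehat F$ be the $\G_i$-factor of $Y$ containing $F$. The other factors of $Y$ lie below $X$, so they are factors of $X$. Hence $\Fact_{\G_i}(\kappa\cup\{Y\})=\sigma\cup\{\widehat F\}$. If $\widehat F=F$, then $\sigma\cup\{F\}$ is nested by (B2). Conversely, if this set is nested, the maximal elements of $\Fact_{\G_i}(X)\cup\{F\}$ are the factors of $Y$, so $\widehat F=F$.

If $\widehat F>F$, then $\widehat F\vartriangleleft F$ and $X\vee\widehat F=Y$. So $\delta_X(F)=0$.

Assume that $\widehat F=F$. Then $[X,Y]\simeq[X\wedge F,F]$, and $X\wedge F$ is the join of the factors of $X$ below $F$. An element of $\sigma_{<F}$ is a factor of some element of $\kappa$ which does not contain $F$, so it lies below $X$. Therefore $X\wedge F=X_F$.

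A flat $E\vartriangleleft F$ with $E\leq Y$ and $E\nleq X$ satisfies $E<F$. By the choice of the order it is old, so it lies below an element of $\pi(F)$. The maximal flats which enter $\delta_X(F)$ thus correspond to the flats $Z\vee X_F$, with $Z\in\pi(F)$ and $Z\nleq X_F$.

If $i\leq s$, then $\pi(F)=\{F\wedge M_{i-1}\}\setminus\{\zero\}$ by Lemma \ref{lemmaconn}, and \eqref{eqdelta} gives $\varepsilon_\sigma(F)$. If $i>s$, then $F=\bigoplus_{Z\in\pi(F)}Z$, and \eqref{eqdelta} gives the number of $Z\in\pi(F)$ with $Z\nleq X_F$, minus one. Finally, $Z\leq X_F$ if and only if $Z$ lies below an element of $\sigma_{<F}$. Such an element is old, so it equals $Z$ by maximality. We again obtain $\varepsilon_\sigma(F)$.
\end{proof}

\begin{madef}
A \emph{pair of level $i$} consists of a subset $\sigma\subseteq\G_i$ and a monomial $\mu$ in the variables of $\G_i$. Its \emph{size} is $|\sigma|$ plus the weight of $\mu$. Its \emph{subpairs} are the pairs $(\sigma',\mu')$ with $\sigma'\subseteq\sigma$ and $\mu'\mid\mu$.

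The only pair of level $0$ is declared \emph{good}. For $i\geq1$, write $\mu=\mu_{\old}\prod_{F\text{ new}}t_F^{a_F}$, and put $\tau=\sigma\cup\{F\text{ new}:a_F>0\}$. The pair $(\sigma,\mu)$ is \emph{good} if the following three conditions hold.
\begin{itemize}
\item[(G1)] The set $\tau$ is nested in $\G_i$.
\item[(G2)] We have $a_F\leq\varepsilon_\tau(F)$ whenever $a_F>0$.
\item[(G3)] The pair $(\pi(\tau),\mu_{\old})$ of level $i-1$ is good.
\end{itemize}
Otherwise the pair is \emph{bad}.
\end{madef}

By induction on $i$, every subpair of a good pair is good.

\begin{prop}\label{propgood}
We have $\mu\in\B_i(\kappa)$ if and only if $(\Fact_{\G_i}(\kappa),\mu)$ is good.
\end{prop}

\begin{proof}
We argue by induction on $i$. Remove the new variables from $\mu$ one at a time, starting with the largest, using \eqref{eqrec} and Lemma \ref{lemmalocal}. When we come to $t_F$, the new variables attached to flats strictly below $F$ have already been removed, since those flats come after $F$. So the successive conditions in \eqref{eqrec} hold exactly when (G1) and (G2) hold. In that case we end with a chain $\kappa'$ such that $\Fact_{\G_i}(\kappa')=\tau$, and the remaining condition is $\mu_{\old}\in\B_i(\kappa')$.

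Let $\kappa''=\{X\wedge M_{i-1}:X\in\kappa'\}$. The chains $\kappa'$ and $\kappa''$ distribute the old flats among their intervals in the same way. By \eqref{eqmod}, the resulting sequences have the same rank functions. Since the old flats form an initial segment, the remaining condition is equivalent to $\mu_{\old}\in\B_{i-1}(\kappa'')$. By \eqref{eqpi} we have $\Fact_{\G_{i-1}}(\kappa'')=\pi(\tau)$, so by induction this is (G3).
\end{proof}

\subsection{Proof of the main theorem}

\begin{prop}\label{prophelly}
Every bad pair has a bad subpair of size at most $d$.
\end{prop}

\begin{proof}
We argue by induction on the level $i$. Let $(\sigma,\mu)$ be bad. To a subset $\tau'\subseteq\tau$ we attach the subpair
\[
P(\tau')=\Big(\tau'\cap\sigma,\ \prod_{E\in\tau'\setminus\sigma}t_E\Big).
\]
It has size $|\tau'|$, and the set which the definition associates with it is $\tau'$. \medskip

\textbf{Case 1.} Condition (G1) fails. Take a minimal non-nested subset $\tau'\subseteq\tau$. Then $P(\tau')$ is bad, of size at most $m(\G_i)\leq d$. \medskip

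\textbf{Case 2.} Condition (G1) holds, and $a_F>\varepsilon:=\varepsilon_\tau(F)$ for some new $F\in\tau$. It suffices to find $\tau'\subseteq\tau_{<F}$ with
\[
\varepsilon_{\tau'}(F)=\varepsilon\qquad\text{and}\qquad|\tau'|+\varepsilon+1\leq d.
\]
Indeed, multiplying the monomial of $P(\tau')$ by $t_F^{\varepsilon+1}$ then gives a subpair of size at most $d$ which violates (G2).

If $i>s$, take $\tau'=\pi(F)\cap\tau$. Then $|\tau'|+\varepsilon+1=|\pi(F)|\leq d$.

If $i\leq s$, put $Z=F\wedge M_{i-1}$. Choose at most $\rk(Z\vee X_F)-\rk Z$ elements of $\tau_{<F}$ whose join with $Z$ is $Z\vee X_F$. If $\zero\neq Z\leq X_F$, then $Z$ is connected, so by (B2) it lies below a single element of $\tau_{<F}$, and we add this element. The resulting set $\tau'$ satisfies $\varepsilon_{\tau'}(F)=\varepsilon$ and
\[
|\tau'|\leq\rk(Z\vee X_F)-\rk Z+[Z\leq X_F].
\]
Hence $|\tau'|+\varepsilon+1\leq\rk F-\rk Z+1$. By modularity $\rk F-\rk Z=\rk(F\vee M_{i-1})-\rk M_{i-1}\leq g$, as required. \medskip

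\textbf{Case 3.} Condition (G3) fails. By induction, $(\pi(\tau),\mu_{\old})$ has a bad subpair $(\sigma'',\mu'')$ of size at most $d$. Choose $\tau'\subseteq\tau$ with $\sigma''\subseteq\pi(\tau')$ and $|\tau'|\leq|\sigma''|$. Multiplying the monomial of $P(\tau')$ by $\mu''$ gives a subpair of size at most $d$. It violates (G3), because $(\pi(\tau'),\mu'')$ has a bad subpair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theomain}]
Let $\sigma=\Fact_\G(\un)$, and let $\mu\notin\B$. By Proposition \ref{propgood} the pair $(\sigma,\mu)$ is bad. By Proposition \ref{prophelly} it has a bad subpair $(\sigma',\mu')$ of size at most $d$. Then $(\sigma,\mu')$ is bad too, so $\mu'\notin\B$. Together with Proposition \ref{propbasis}, this shows that over every field the initial ideal is generated in weights at most $d$.

The group $\FY(\L,\G)$ is free of finite rank, and $\B$ is a basis modulo every prime. So $\B$ is a $\Z$-basis. The expansion of a monomial $\mu\notin\B$ in this basis involves only smaller monomials, since this is true over $\mathbb Q$. Subtracting from each minimal such $\mu$ its expansion gives the required monic Gröbner basis.
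\end{proof}

\subsection{Minimal relations and supersolvable lattices}

Coron \cite[Section 5.1]{Cor} showed that if $\G_{\min}$ is flag, then quadraticity of $\FY(\L,\G)$ forces $\G$ to be flag. We need a version of this in every weight.

\begin{prop}\label{proprel}
If $m=m(\G)>g(\L)+1$, then over every field the ideal of relations of $\FY(\L,\G)$ has a minimal generator of weight $m$.
\end{prop}

\begin{proof}
Choose a minimal non-nested set $\{F_1,\dots,F_m\}$ whose join $Y$ has the smallest possible rank. The join of any proper subfamily is a direct sum. So any $m-1$ of the components of the flats $F_i$ are nested in $\G_{\min}$. By Lemma \ref{lemmagmin} the set of all these components is nested in $\G_{\min}$, and (B2) gives $Y=F_1\oplus\dots\oplus F_m$.

Suppose that $E\in\G$ lies below $Y$, but below none of the $F_i$. Then $E$ meets at least two of them, and by (B1) the join of those which it meets is in $\G$. By minimality $E$ meets all of them.

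We claim that $E=Y$. The factors of the flats $E\wedge F_i$ form an antichain with join $E$, so they contain a minimal non-nested set $\A$. The flat $\bigvee\A\in\G$ lies below none of the $F_i$, because the factors of a single flat are nested. So it meets all of them, and $|\A|\geq m$. Thus $|\A|=m$, and the choice of $Y$ forces $\bigvee\A=E=Y$.

Now send $t_Y$ to a variable $t$, and all the other variables to $0$. The relations \eqref{eqrel} with $G\neq Y$ go to $0$. An antichain $\A\neq\{Y\}$ with join $Y$ has at least $m$ elements by the claim, and its relation goes to $t^{|\A|}$. So the image of the ideal is exactly $(t^m)$. The relation attached to $\{F_1,\dots,F_m\}$ is therefore not generated by relations of smaller weight.
\end{proof}

The weights $\geq2$ in which minimal relations occur do not depend on the choice of generators of weight $1$. So in the situation of Proposition \ref{proprel}, the bound of Theorem \ref{theomain} is exact in any coordinates.

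\begin{proof}[Proof of Theorem \ref{theosuper}]
The first assertions are Theorem \ref{theomain} and Proposition \ref{proprel} for $g=1$. They give $1\Rightarrow2$ and $4\Rightarrow1$. The implications $2\Rightarrow3\Rightarrow4$ hold for all graded algebras.
\end{proof}

\section{Optimality of the bound}\label{secsharp}

\subsection{A family of flag built lattices}

Fix $g\geq2$, and let $E$ be a disjoint union of $g+1$ \emph{blocks}, each with $g$ elements. The flats of the uniform matroid of rank $g+1$ on $E$ are $E$ and the subsets of size at most $g$. Let $\L$ be the product of this lattice with the Boolean lattice of $E$. Its elements are the pairs $(F,P)$, where $F$ is a flat and $P\subseteq E$.

Call $(F,P)$ \emph{wide} if $P\subseteq F$ and $F$ is not contained in a block. Let $\G$ consist of the wide elements and, for each $a\in E$, of
\[
e_a=(\{a\},\emptyset),\qquad p_a=(\emptyset,\{a\}),\qquad y_a=(\{a\},\{a\}).
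\]
It is a building set by (B1). The flats $\zero$, $e_a$ and $(E,P)$ are modular, so $g(\L)\leq g$.

The nested set complex is flag. Indeed, consider an antichain with at least two elements, all of whose pairs are nested. If two of its members have a nonempty first coordinate, then all the nonempty first coordinates are distinct singletons of one block. Their union has at least two elements, so the join is not in $\G$. If exactly one member $(F,P)$ has $F\neq\emptyset$, the others are of the form $p_a$ with $a\notin F$, and the join is not in $\G$. If there is no such member, the join is $(\emptyset,P)$ with $|P|\geq2$, which is not in $\G$ either.

\begin{prop}\label{propsharp}
For every field and every monomial order $\prec$, the initial ideal of the wonderful presentation of $\FY(\L,\G)$ has a minimal generator of weight at least $g+1$.
\end{prop}

\subsection{Proof of the lower bound}

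We produce normal monomials as follows. Iterating \eqref{eqres} along a chain of flats maps $\FY(\L,\G)$ to the tensor product of the Chow rings of its intervals. Apply the degree map to some factors and take the constant term in the others. This gives a linear form, and the smallest monomial on which it does not vanish is normal. A variable $t_G$ is sent to $0$ if the image of $G$ in its interval has rank one.

We compare monomials by the following observation.
\begin{itemize}
\item[$(*)$] Let $\eta$ and $\eta'$ have the same weight. If for every variable $v$ the monomial $\eta'$ has at most as many factors $\preceq v$ as $\eta$, counted with multiplicity, then $\eta\preceq\eta'$.
\end{itemize}
This holds because the $k$-th smallest factor of $\eta'$ is at least the $k$-th smallest factor of $\eta$. Below we order flats as we order their variables.

\begin{proof}[Proof of Proposition \ref{propsharp}]
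Let $z=(F_0,P_0)$ be the smallest wide element.

Suppose first that $F_0=E$, and use the degree map of $[(\emptyset,E),\un]$. This interval has rank $g+1$, only wide variables survive in it, and $z$ is sent to its top. So $t_z^g$ is normal. The ring has finite dimension, so a higher power of $t_z$ is a minimal generator of the initial ideal.

From now on $|F_0|\leq g$, so some block $A$ is disjoint from $F_0$. Put $Y=(E,P_0\cup A)$. For $i\in A$, let $w_i$ be the smallest wide element below $Y$ which contains $p_i$. Note that $w_i$ contains $y_i$. Let $u_i$ be the larger of $y_i$ and $w_i$ for $\prec$. Put
\[
Q=\{a\in P_0:y_a\prec z\},\qquad
\nu=t_z^{|P_0\setminus Q|+1}\prod_{a\in Q}t_{y_a},\qquad
\mu=\nu\prod_{i\in A}t_{u_i}.
\]
The monomial $\nu$ has weight $|P_0|+1$, and no $t_{u_i}$ divides it. \medskip

\textbf{Step 1.} \emph{The monomial $\mu$ is not normal.} It is the leading monomial of $\nu\prod_{i\in A}(t_{y_i}-t_{w_i})$. Pick $b\in F_0$. Since the generators attached to atoms vanish, the class of this polynomial is
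\[
(h_z-h_{e_b})\prod_{a\in P_0\setminus Q}(h_z-h_{p_a})\prod_{a\in Q}(h_{y_a}-h_{p_a})\prod_{i\in A}(h_{y_i}-h_{w_i}).
\]
Write each factor $h_G-h_{G'}$ as $(h_Y-h_{G'})-(h_Y-h_G)$, and expand. Every term is, up to sign, a product of elements $h_Y-h_G$ over a family of flats $G\leq Y$. The join of this family contains $e_b$, the $p_a$ for $a\in P_0$, and the $y_i$ for $i\in A$. So the join is $Y$, and the term vanishes by \eqref{eqrel}. \medskip

\textbf{Step 2.} \emph{The monomial $\prod_{i\in A}t_{u_i}$ is normal.} Let $I=\{i\in A:u_i=y_i\}$ and $K=A\setminus I$, and put $X=(A,I\cup P_0)$. The only elements of $\G$ below $X$ are atoms and the $y_i$ with $i\in I$. Take the chain formed by $\zero$, the successive joins of these $y_i$, and then $X$, $Y$, $\un$. Use the degree map on the rank two interval attached to each $i\in I$, and on $[X,Y]$.

The resulting form is nonzero exactly on the monomials $\eta'\prod_{i\in I}t_{y_i}$, where $\eta'$ has weight $|K|$, involves flats below $Y$ and not below $X$, and satisfies \eqref{eqDHR} in $[X,Y]$. Only wide variables survive in $[X,Y]$, and a wide element $(F,P)$ has rank $1+|P\cap K|$ there. So $\eta=\prod_{i\in K}t_{w_i}$ satisfies \eqref{eqDHR}.

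A wide element $G\preceq v$ below $Y$ can contain $p_i$ only if $w_i\preceq v$. By \eqref{eqDHR}, any $\eta'$ as above therefore has at most $|\{i\in K:w_i\preceq v\}|$ factors $\preceq v$. By $(*)$, $\eta$ is the smallest one. \medskip

\textbf{Step 3.} \emph{For each $j\in A$, the monomial $\mu/t_{u_j}$ is normal.} Now let
\[
I=\{i\in A\setminus\{j\}:u_i=y_i\},\qquad K=A\setminus(I\cup\{j\}),\qquad X=(A\setminus\{j\},\,I\cup\{j\}),
\]
and build the linear form as in Step 2. The interval $[X,Y]$ is the product of a lattice of rank two with the Boolean lattice of $P_0\cup K$. Apart from wide variables, only the $y_a$ with $a\in P_0$ survive in it, and they have rank two. We must show that $\eta=\nu\prod_{i\in K}t_{w_i}$ is the smallest monomial of its weight satisfying \eqref{eqDHR} in $[X,Y]$.

We first check that $\eta$ satisfies \eqref{eqDHR}. The set $F_0\cup(A\setminus\{j\})$ has at least $g+1$ elements, so $z$ has rank $|P_0|+2$ in $[X,Y]$. Take a subfamily of the factors of $\eta$, containing $k$ of the factors $t_{w_i}$. If it contains $t_z$, its join has rank at least $|P_0|+2+k$, and it has at most $|P_0|+1+k$ members. If it does not, each member contributes its own atom $p_a$ or $p_i$, and the first coordinate contributes at least one more unit of rank.

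Let $\eta'$ be another such monomial. If $v\prec z$, the factors $\preceq v$ of $\eta'$ are variables $t_{y_a}$ with $a\in Q$. Each occurs at most once, and each of them divides $\eta$. If $v\succeq z$, the join of the factors $\preceq v$ has rank at most $2+|P_0|+k$ in $[X,Y]$, where $k=|\{i\in K:w_i\preceq v\}|$. So there are at most $1+|P_0|+k$ of them, which is the number for $\eta$. By $(*)$ we get $\eta\preceq\eta'$. \medskip

By Step 1, some minimal generator $\mu_0$ of the initial ideal divides $\mu$. By Step 3 it divides no $\mu/t_{u_j}$, so it is a multiple of $\prod_{i\in A}t_{u_i}$. By Step 2 it is a proper multiple. Hence its weight is at least $g+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theosharp}]
The Boolean lattice of rank $m$, with the building set made of its atoms and $\un$, has invariants $m$ and $1$. Its ring is $\Z[h]/(h^m)$, which settles the case $g=1$.

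For $g\geq2$, the built lattice above has $m(\G)=2$. Its modular gap is exactly $g$, by Proposition \ref{propsharp} and Theorem \ref{theomain}. Take the product of the two lattices, with the union of the two building sets. This product has invariants $m$ and $g$. Its ring is the tensor product of the two rings, so its initial ideal is the sum of the two initial ideals.
\end{proof}

\section{Applications}\label{secapp}

\subsection{Nestohedra}

For a Boolean lattice, $\FY(\L,\G)$ is the cohomology ring of the toric variety of a nestohedron. In the flag case it is known to be Koszul, being a quotient of a quadratic Stanley--Reisner ring by a regular sequence of linear forms (compare \cite{Dot}). Theorem \ref{theosuper} gives it a quadratic Gröbner basis. This covers the graph associahedra of all graphs.

\begin{ex}
Let $\G$ be the set of tubes of a cycle with at least four vertices. Every coatom is the complement of a vertex $v$, and its intersection with the tube formed by $v$ and its two neighbours is not a tube. So Theorem \ref{theocoron} does not apply to the cyclohedra, whereas Theorem \ref{theosuper} does.
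\end{ex}

The same holds for all flag building sets of partition lattices, Dowling lattices and lattices of chordal graphs. In each case the normal monomials are the faces of a flag complex, whose face numbers are the coefficients of the Hilbert series. Xiong \cite{Xio} realizes these coefficients by a simplicial complex, with no flagness assertion, for a wider class of building sets.

\subsection{Lattices which are not supersolvable}

Because Theorem \ref{theosuper} asks for no compatibility with the modular chain, it can be applied after adding atoms to a lattice.

\begin{prop}\label{propext}
Let $\L'$ be supersolvable, let $E$ be a set of atoms of $\L'$, and let $\L$ be the geometric lattice of flats spanned by subsets of $E$. Suppose that every connected flat of $\L'$ of rank at least $2$ belongs to $\L$. Then $\CH(\L)$ has a quadratic Gröbner basis.
\end{prop}

\begin{proof}
Let $\G'$ consist of the nonzero elements of $\L$ and the atoms of $\L'$. It is a building set of $\L'$ by (B1). In a relation \eqref{eqrel} with $G\in\L$, any $k$ atoms outside $E$ contribute the factor $h_G^k$. They can be replaced by at most $k$ atoms of $E$ without changing the join. Hence $\FY(\L',\G')$ and $\CH(\L)$ have the same wonderful presentation, up to generators equal to zero. The ring $\CH(\L)$ is quadratic \cite{MM}, so Theorem \ref{theosuper} applies.
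\end{proof}

\begin{ex}
The proposition applies to every product of lattices of rank at most $3$. In a factor of rank $3$, fix a line $\ell$, and for each line disjoint from $\ell$ add a new point lying on both. The line $\ell$ becomes modular, and the only new lines have two points.
\end{ex}

\begin{ex}
It also applies to any graph which can be made chordal by adding edges, in such a way that no triangle contains two added edges. Indeed, each edge of a $2$-connected chordal graph lies in a triangle, so the $2$-connected induced subgraphs are spanned by original edges. Ladder graphs and the graphs $K_{2,n}$ are examples.
\end{ex}

\section{Further considerations}\label{secfurther}

Theorem \ref{theosharp} concerns the wonderful presentation. When $m(\G)\leq g(\L)$, we do not know the best bound that can be reached after a linear change of generators. It cannot depend on $m(\G)$ in the same way as for supersolvable lattices, because of the flag example of \cite{CFL} which is not Koszul.

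Theorem \ref{theomain} is optimal as a function of $m$ and $g$, but Proposition \ref{propext} shows that it is not attained by every built lattice. Outside the supersolvable case, we do not have a classification of the built lattices whose ring admits a quadratic Gröbner basis.

\end{document}
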